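\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tdim}{tdim}
\DeclareMathOperator{\ddim}{ddim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{Equivariant embedding for actions of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which actions of a group $G$ on a compact metric space embed equivariantly in a cubical shift $([0,1]^r)^G$, with no assumption on the group or on the space. An embedding exists for some $r$ if and only if, for some $n$, the space has arbitrarily fine open covers whose members can be moved by the group to a family of order at most $n$. The optimal values satisfy $n\le r\le 4n+4$. We also show that Meyerovitch's dynamical dimension, which solves this problem for $\Z$-actions, does not solve it in general. The free group of countably infinite rank has a free minimal action of dynamical dimension zero that embeds in no cubical shift. The new obstruction is one of integrality, and invariant measures do not detect it.
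\end{abstract}
\maketitle

\section{Introduction}

Covering dimension decides which compact metric spaces fit inside a finite-dimensional cube. A subspace of $[0,1]^r$ has dimension at most $r$. Conversely, the Menger--N\"obeling theorem places every space of dimension $n$ in $[0,1]^{2n+1}$ (see \cite[Chapter V]{HW}).

This paper is about the same question in the presence of a group action. A \emph{topological dynamical system} $(G,X)$ is an action of a group $G$ by homeomorphisms on a nonempty compact metric space $X$. The role of the cube is played by the \emph{$r$-cubical shift} $([0,1]^r)^G$. The system is \emph{shift embeddable} if it admits a continuous equivariant injection into the $r$-cubical shift for some $r$. Equivalently, finitely many continuous real functions, sampled along orbits, separate the points of $X$. Which systems are shift embeddable?

When $X$ is finite-dimensional, only the value of $r$ is at issue. Jaworski \cite{Ja} showed that $r=1$ suffices for aperiodic $\Z$-actions, and Gutman, Levin and Meyerovitch \cite{GLM} found a sharp sufficient condition on $r$ for an arbitrary group. When $X$ is infinite-dimensional there are obstructions. The first to be found, apart from finite orbits, was mean dimension \cite{LW}. Lindenstrauss \cite{Lin} proved that an infinite minimal $\Z$-system is shift embeddable exactly when its mean dimension is finite. The optimal constant is due to Gutman and Tsukamoto \cite{GT}. There are extensions to $\Z^k$-actions with the marker property \cite{GQT}, and to actions of amenable groups with the uniform Rokhlin property and comparison \cite{Na,GL}; the paper \cite{Na} also treats certain actions of non-amenable groups. On the other hand, Dranishnikov and Levin \cite{DL} constructed a free $\Z$-action of mean dimension zero that is not shift embeddable.

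Meyerovitch \cite{Me} then asked for a dimension-like invariant that captures every obstruction. As a candidate he introduced the \emph{dynamical dimension} $\ddim(G,X)$ for actions of countable groups. It averages the order of a fine cover against invariant measures (see Subsection~\ref{ss:ddim}). He showed that it accounts for all the obstructions then known, and that $\ddim(G,X)<r/2$ yields a map to the $r$-cubical shift that is an isomorphism for every invariant measure. For $G=\Z$, Shi \cite{Sh} proved that the same inequality yields a true embedding. Thus a $\Z$-action is shift embeddable exactly when its dynamical dimension is finite.

Our main result characterizes shift embeddability for every group. Instead of averaging the order of a cover, we let the group move its members.

\begin{definition}\label{def:tdim}
The \textbf{translation dimension} $\tdim(G,X)$ is the least integer $n\ge 0$ with the following property. For every $\epsilon>0$ there are open sets $U_1,\dots,U_q$ of diameter at most $\epsilon$ that cover $X$, and elements $g_1,\dots,g_q\in G$, such that no point lies in more than $n+1$ of the sets $g_1U_1,\dots,g_qU_q$. If there is no such $n$, then $\tdim(G,X)=\infty$.
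\end{definition}

\begin{theorem}\label{thm:main}
Let $(G,X)$ be any topological dynamical system.
\begin{enumerate}
\item[(a)] If $(G,X)$ embeds in the $r$-cubical shift, then $\tdim(G,X)\le r$.
\item[(b)] If $\tdim(G,X)\le n$, then $(G,X)$ embeds in the $(4n+4)$-cubical shift.
\end{enumerate}
In particular, $(G,X)$ is shift embeddable if and only if $\tdim(G,X)<\infty$.
\end{theorem}

\begin{remark}
For a trivial action $\tdim(G,X)=\dim X$. Since there are $n$-dimensional compacta that do not embed in $\R^{2n}$, the coefficient $4$ cannot be lowered below $2$. We do not know its best value. We also do not claim that a generic map is an embedding. In these two respects the theorems of \cite{GLM,Sh} are stronger in the cases that they cover.
\end{remark}

Translating a set does not change its invariant measures, so $\ddim(G,X)\le\tdim(G,X)$. Our second result shows that the gap can be infinite, even for free minimal systems. Hence the new invariant is needed.

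\begin{theorem}\label{thm:example}
The free group $G$ of countably infinite rank has a free minimal action on a compact metric space $X$ such that:
\begin{enumerate}
\item[(a)] $X$ carries an invariant probability measure and has the small boundary property, so that $\ddim(G,X)=0$;
\item[(b)] $\tdim(G,X)=\infty$, so that $(G,X)$ embeds in no cubical shift.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus Shi's characterization does not extend to all countable groups, and the measure-theoretic embeddings of \cite[Theorem 10.1]{Me} cannot in general be improved to topological ones, whatever the value of $r$. The small boundary property also forces the sofic mean dimension to be at most zero \cite{Li}. So Lindenstrauss' theorem on minimal systems fails for free minimal actions of sofic groups.
\end{remark}

Theorem~\ref{thm:main}(b) rests on the fact that shift embeddability can be tested one scale at a time. For the terminology see Subsection~\ref{ss:shift}.

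\begin{theorem}\label{thm:approx}
Let $(G,X)$ be a topological dynamical system and $p\in\N$. Suppose that for every $\epsilon>0$ there is $w\in C(X,\R^p)$ whose orbit map is an $\epsilon$-embedding. Then $(G,X)$ embeds in the $2p$-cubical shift.
\end{theorem}

In particular, an inverse limit of subsystems of the $p$-cubical shift embeds in the $2p$-cubical shift. For the trivial group this is a theorem of Isbell \cite{Is}. Our proof adapts Klee's graph trick \cite{Kl}, which turns out to need no hypothesis on $G$.

We now describe the obstruction behind Theorem~\ref{thm:example}. Let $G$ be a free group with a countable basis $S$, acting on a zero-dimensional compact metric space $Z$. A \emph{flow} is a family of continuous functions $\psi_s:Z\to\Z$, $s\in S$, all but finitely many of which vanish. We think of $\psi_s(z)$ as an amount sent from $z$ to $sz$. The net amount received at $z$ is
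\[
\partial\psi(z)=\sum_{s\in S}\big(\psi_s(s^{-1}z)-\psi_s(z)\big).
\]
For $a\in C(Z,\Z)$ and $n\in\Z$ we write $a\preceq n$ if $a+\partial\psi\le n$ for some flow $\psi$. This implies $\int a\,d\mu\le n$ for every invariant probability measure $\mu$. However, those integrals only tell whether $a$ can be spread out by a \emph{real-valued} flow. Our main auxiliary theorem extracts an integer flow from a translated cover.

\begin{theorem}\label{thm:aux}
Let $G$ and $Z$ be as above, let $A\subseteq Z$ be clopen, and let $G$ act diagonally on $Y=Z\times([-1,1]^m)^G$. Let $W_1,\dots,W_q$ be an open cover of $Y$ and let $g_1,\dots,g_q\in G$. Assume that:
\begin{enumerate}
\item[(i)] no point lies in more than $n+1$ of the sets $g_iW_i$;
\item[(ii)] no $W_i$ contains two points $(z,y)$ and $(z,y')$ with $z\in A$ such that $y_e$ and $y'_e$ lie on opposite faces of $[-1,1]^m$.
\end{enumerate}
Then $m\one_A\preceq n$.
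\end{theorem}

To apply it we need sets that are small in measure but cannot be spread out by integer flows.

\begin{theorem}\label{thm:base}
The free group of countably infinite rank has a free minimal action on a zero-dimensional compact metric space $Z$, with an invariant probability measure and with clopen sets $A_1\supseteq A_2\supseteq\cdots$, such that:
\begin{enumerate}
\item[(a)] $\mu(A_j)\to0$ for every invariant probability measure $\mu$;
\item[(b)] for every $n\in\N$ there is $m\in\N$ such that $m\one_{A_j}\not\preceq n$ for all $j$.
\end{enumerate}
\end{theorem}

Definition~\ref{def:tdim} is modelled on dynamical comparison \cite{Ke}, and Theorem~\ref{thm:base} is a strong failure of comparison. The closest earlier results are those of Ara and Exel \cite{AE} and of Boldrini and Prasad \cite{BP}; the latter construct topologically free minimal Cantor actions of the same group without comparison. Our construction uses the game method of Marks \cite{Ma}. The proof of Theorem~\ref{thm:aux} is a cohomological counterpart of that method.

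\textbf{Structure of the paper:} Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:main} and~\ref{thm:approx} are proved in Section~\ref{sec:embed}. In Section~\ref{sec:example} we deduce Theorem~\ref{thm:example} from Theorems~\ref{thm:aux} and~\ref{thm:base}. These are proved in Sections~\ref{sec:aux} and~\ref{sec:base}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing notation}
We write $[k]=\{1,\dots,k\}$. The identity of a group is $e$, and the metric on $X$ is $d$. Euclidean spaces carry the maximum norm $|\cdot|$, and spaces of continuous functions carry the uniform norm $\|\cdot\|$. For a finite family $\cU=(U_i)$ of sets put $\ord(\cU,x)=\sum_i\one_{U_i}(x)-1$. The \textbf{order} of $\cU$ is the maximum of this function.

\subsection{Shifts and orbit maps}\label{ss:shift}
The group $G$ acts on any product $K^G$ by $(gy)_h=y_{hg}$. The continuous equivariant maps $X\to(\R^p)^G$ are exactly the \textbf{orbit maps} $f^G(x)=(f(gx))_{g\in G}$ with $f\in C(X,\R^p)$. We call $f^G$ an \textbf{$\epsilon$-embedding} if $f^G(x)=f^G(x')$ implies $d(x,x')<\epsilon$. In that case, by compactness of $\{(x,x'):d(x,x')\ge\epsilon\}$, there are a finite set $F\subseteq G$ and $\beta>0$ such that
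\begin{equation}\label{eq:window}
\max_{g\in F}|f(gx)-f(gx')|<\beta\quad\Longrightarrow\quad d(x,x')<\epsilon .
\end{equation}
Consequently, the functions $f$ for which $f^G$ is an $\epsilon$-embedding form an open subset of $C(X,\R^p)$.

\subsection{Dynamical dimension}\label{ss:ddim}
Meyerovitch's invariant is
\[
\ddim(G,X)=\sup_{\epsilon>0}\ \inf_{\cU}\ \sup_{\mu}\int\ord(\cU,x)\,d\mu(x),
\]
where $\cU$ ranges over finite open covers by sets of diameter at most $\epsilon$, and $\mu$ over invariant Borel probability measures. A system has the \textbf{small boundary property} if its topology has a base of open sets whose boundaries are null for all such $\mu$. When invariant measures exist, this is equivalent to $\ddim(G,X)=0$ \cite[Theorem 5.1]{Me}.

\subsection{Free groups}
The free group $F_S$ with basis $S$ is viewed as a tree, with an edge from $h$ to $sh$ for each $h\in F_S$ and $s\in S$. For $s\in S\cup S^{-1}$, the \textbf{branch} $B_s$ is the set of reduced words whose rightmost letter is $s$. The branches partition $F_S\setminus\{e\}$, and
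\begin{equation}\label{eq:branch}
(F_S\setminus B_s)\,s^{-1}=B_{s^{-1}} .
\end{equation}

\section{Embedding systems of finite translation dimension}\label{sec:embed}

\subsection{Proof of the main theorem}
We use the following elementary lemma. Statements of this kind underlie the type semigroups of \cite{KMP}.

\begin{lemma}\label{lem:distribute}
Let $K_1,\dots,K_p$ be closed and $D_1,\dots,D_q$ be open subsets of $X$, with $\sum_i\one_{K_i}\le\sum_j\one_{D_j}$. Then there are open sets $U_{ij}\subseteq D_j$ such that $K_i\subseteq\bigcup_jU_{ij}$ for each $i$, and $U_{1j},\dots,U_{pj}$ are pairwise disjoint for each $j$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. Let $L$ be the set where $\sum_i\one_{K_i}>\sum_{j<q}\one_{D_j}$. It is closed, it lies in $D_q\cap\bigcup_iK_i$, and on it $\sum_i\one_{K_i}=\sum_j\one_{D_j}$. This equality shows that each $\one_{K_i}$ is lower semicontinuous on $L$, so $K_i\cap L$ is clopen in $L$. Hence $L$ is a disjoint union of compact sets $L_i\subseteq K_i$. Choose pairwise disjoint open sets $U_{iq}$ with $L_i\subseteq U_{iq}\subseteq D_q$. Then $\sum_i\one_{K_i\setminus U_{iq}}\le\sum_{j<q}\one_{D_j}$, and the induction hypothesis applies.
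\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:approx}]
(a) We refine the argument by which \cite{Me} bounds the dynamical dimension of a cubical shift. Let $f=(f_1,\dots,f_r)$ have an injective orbit map, and let $\epsilon>0$. Take $F=\{h_1,\dots,h_k\}$ and $\beta$ as in \eqref{eq:window}, and put $\delta=\beta/2$. The open sets
\[
\Omega_j=\big(\tfrac{(j-1)\delta}{k},\tfrac{j\delta}{k}\big)+\delta\Z,\qquad j\in[k],
\]
are pairwise disjoint. Choose continuous nondecreasing functions $\lambda_j:\R\to\R$ that are integer-valued off $\Omega_j$ and satisfy $\lambda_j(t+\delta)=\lambda_j(t)+1$. For $c=(j,l)\in[k]\times[r]$ put
\[
\Lambda_c(x)=\lambda_j(f_l(h_jx)),\qquad D_c=h_j^{-1}f_l^{-1}(\Omega_j).
\]
For $v\in\Z^{[k]\times[r]}$ define the open set
\[
O_v=\{x:\text{ for some }t\in(0,1),\ v_c<\Lambda_c(x)+t<v_c+1\text{ for all }c\}.
\]
These sets cover $X$, and only finitely many are nonempty. On $O_v$ any two values of $\Lambda_c$ differ by less than $2$, so any two values of $f_l(h_j\,\cdot)$ differ by less than $\beta$. Thus $O_v$ has diameter at most $\epsilon$.

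As $t$ runs over $(0,1)$, the integer part of $\Lambda_c(x)+t$ changes at most once, and it does not change if $x\notin D_c$. Hence, with $D_0=X$,
\[
\sum_v\one_{O_v}\le\one_{D_0}+\sum_c\one_{D_c}.
\]
Shrink $(O_v)$ to a closed cover $(K_v)$ and apply Lemma~\ref{lem:distribute}. Intersecting the resulting sets with $O_v$, we get an open cover by sets $U_{v,0}$ and $U_{v,c}$ of diameter at most $\epsilon$.

Leave the sets $U_{v,0}$ in place; they are pairwise disjoint. Move $U_{v,(j,l)}$ by $h_j$, which takes it into $f_l^{-1}(\Omega_j)$. For each fixed $l$, the translates obtained from all $v$ and $j$ are pairwise disjoint. So no point lies in more than $r+1$ of the translated sets.

(b) Let $\epsilon>0$, and take $U_i$ and $g_i$ as in Definition~\ref{def:tdim} with diameters at most $\epsilon/2$. Choose continuous functions $\chi_i\ge0$ with $\{\chi_i>0\}=g_iU_i$, and put
\[
w=\sum_{i=1}^q\chi_i\cdot(1,i,i^2,\dots,i^{2n+1})\in C(X,\R^{2n+2}).
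\]
At most $n+1$ of the $\chi_i$ are nonzero at any point, and any $2n+2$ of the displayed vectors are linearly independent. So $w(x)$ determines all the numbers $\chi_i(x)$. Suppose that $w^G(x)=w^G(x')$ and $x\in U_i$. Then $\chi_i(g_ix')=\chi_i(g_ix)>0$, so $x'\in U_i$. Thus $w^G$ is an $\epsilon$-embedding, and Theorem~\ref{thm:approx} applies with $p=2n+2$.
\end{proof}

\subsection{From approximate to exact embeddings}
A \textbf{block map} is a map $\Theta:C(X,\R^a)\to C(X,\R^b)$ of the form
\[
(\Theta f)(x)=\theta\big((f(gx))_{g\in F}\big),
\]
where $F\subseteq G$ is finite and $\theta:(\R^a)^F\to\R^b$ is continuous. Block maps are continuous and are closed under composition. Any two points identified by $f^G$ are identified by $(\Theta f)^G$. We call $\Theta$ \textbf{invertible} if it has an inverse that is a block map. In that case $f^G$ and $(\Theta f)^G$ identify the same pairs of points.

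\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Call $f\in C(X,\R^p\times\R^p)$ \emph{tame} if $f=\Theta(u,0)$ for some $u\in C(X,\R^p)$ and some invertible block map $\Theta$ of $C(X,\R^p\times\R^p)$. Let $\mathcal T$ be the closure of the set of tame functions, a nonempty complete metric space. We show that for each $\epsilon>0$ the open set of $f\in\mathcal T$ for which $f^G$ is an $\epsilon$-embedding is dense. Baire's theorem then gives $f$ with $f^G$ injective, and after rescaling $f$ takes values in $[0,1]^{2p}$.

Let $f=\Theta(u,0)$ be tame and let $\kappa>0$. Choose $\delta>0$ such that $\|\Theta(a,b)-f\|<\kappa$ whenever $\|a-u\|\le\delta$ and $\|b\|\le\delta$. Choose $\eta\in(0,\epsilon)$ such that $d(x,x')<\eta$ implies $|u(x)-u(x')|\le\delta$. Let $w^G$ be an $\eta$-embedding with $w\in C(X,\R^p)$. Take $F$ and $\beta$ as in \eqref{eq:window} for $w$ and $\eta$, and write $w^F(x)=(w(gx))_{g\in F}$.

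Cover $w^F(X)$ by finitely many open $\beta$-balls with centres $w^F(x_i)$. Choose continuous functions $\rho_i\ge0$ on $(\R^p)^F$, supported in these balls, whose sum is $1$ on $w^F(X)$. The function $\sum_i\rho_i\,u(x_i)$ defines a block map $\Phi$ with $\|\Phi w-u\|\le\delta$. Choose $t>0$ with $t\|w\|\le\delta$, and put
\[
\Psi(a,b)=(b+\Phi a,\ ta).
\]
This is an invertible block map, with $\Psi^{-1}(a,b)=(b/t,\ a-\Phi(b/t))$. Therefore
\[
f'=\Theta\Psi(w,0)=\Theta(\Phi w,\ tw)
\]
is tame, and $\|f'-f\|<\kappa$. Its orbit map identifies the same pairs as $w^G$, so it is an $\epsilon$-embedding.
\end{proof}

\section{A free minimal system that embeds in no cubical shift}\label{sec:example}

In this section we assume Theorems~\ref{thm:aux} and~\ref{thm:base}. Let $G$, $Z$ and $A_j$ be as in the latter, and put $K=\bigcap_jA_j$. The set $K$ is null for every invariant measure. By minimality such a measure has full support, so $K$ is nowhere dense. Let $Q=[-1,1]^{\N}$, and let $Q_0\subseteq Q$ be the countable dense set of finitely supported rational sequences. We blow up each point of $K$ to a copy of $Q$, in the spirit of the minimal systems of \cite{LW}.

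\begin{lemma}\label{lem:theta}
There is a locally constant map $\theta:Z\setminus K\to Q_0$ with the following property. Let $V\subseteq Z$ be clopen and let $E\subseteq G$ be finite, and suppose that some $z\in V$ has $gz\in K$ for all $g\in E$. Then for every $\omega:E\to Q_0$ there is a nonempty open set $V'\subseteq V$ such that, for all $g\in E$, the set $gV'$ misses $K$ and $\theta=\omega(g)$ on $gV'$.
\end{lemma}

\begin{proof}
Enumerate the countably many triples $(V,E,\omega)$. Suppose that before step $j$ the map $\theta$ has been defined on a clopen set $L\subseteq Z\setminus K$, and let $(V,E,\omega)$ be the $j$-th triple. The open set $V\cap\bigcap_{g\in E}g^{-1}(Z\setminus L)$ is nonempty. As $K$ is nowhere dense, this set contains a point $z'$ with $gz'\notin K$ for all $g\in E$. By freeness, $z'$ has a clopen neighbourhood $V'\subseteq V$ for which the sets $gV'$, $g\in E$, are pairwise disjoint and miss $L\cup K$. Put $\theta=\omega(g)$ on $gV'$. Then put $\theta=0$ on the part of $Z\setminus A_j$ where it is still undefined.
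\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}, assuming Theorems~\ref{thm:aux} and~\ref{thm:base}]
Let
\[
X=\{(z,y)\in Z\times Q^G:\ y_g=\theta(gz)\text{ whenever }gz\notin K\}.
\]
This set is closed and invariant, and it projects onto $Z$. In particular the action on $X$ is free.

\emph{Minimality.} Let $(z,y)\in X$. Consider a basic neighbourhood of this point, given by a clopen set $V\ni z$ and open sets $O_g\ni y_g$ for $g$ in a finite set $E'$. Let $E=\{g\in E':gz\in K\}$. Shrink $V$ so that, for $g\in E'\setminus E$, the set $gV$ misses $K$ and $\theta$ is constant on it. Apply Lemma~\ref{lem:theta} with values $\omega(g)\in O_g\cap Q_0$. Every point of $X$ over $V'$ lies in the given neighbourhood. Since $Z$ is minimal, every orbit in $X$ contains such a point.

\emph{Proof of (a).} The projection $X\to Z$ is one-to-one over $Z\setminus GK$, and $GK$ is null for all invariant measures. So the invariant measure on $Z$ lifts to $X$. A base for the topology of $X$ is given by a clopen condition on $z$ together with finitely many conditions $\alpha<y_{g,l}<\alpha'$, where $\alpha$ and $\alpha'$ are irrational. A boundary point of such a set has an irrational coordinate, so it lies over $GK$. This gives the small boundary property.

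\emph{Proof of (b).} Suppose that $\tdim(G,X)\le n$ with $n\in\N$, and take $m$ from Theorem~\ref{thm:base}(b). Choose $U_i$ and $g_i$ as in Definition~\ref{def:tdim}, with $U_i$ so small that each of the coordinates $y_{e,1},\dots,y_{e,m}$ varies by at most $1$ on it. Shrink $(U_i)$ to a closed cover of $X$, and then enlarge its members slightly to open subsets $\widetilde W_i$ of $Z\times Q^G$. This can be done so that $(g_i\widetilde W_i)$ has order at most $n$ and the same coordinates vary by less than $2$ on each $\widetilde W_i$.

The compact sets
\[
X_j=\{(z,y)\in Z\times Q^G:\ y_g=\theta(gz)\text{ whenever }gz\notin A_j\}
\]
decrease to $X$. Hence $X_j\subseteq\bigcup_i\widetilde W_i$ for some $j$. Define a continuous equivariant map $\iota:Z\times([-1,1]^m)^G\to X_j$ by $\iota(z,y)=(z,\tilde y)$, where
\[
\tilde y_g=\begin{cases}(y_g,0,0,\dots)&\text{if }gz\in A_j,\\ \theta(gz)&\text{otherwise.}\end{cases}
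\]
The sets $W_i=\iota^{-1}(\widetilde W_i)$ satisfy the hypotheses of Theorem~\ref{thm:aux} with $A=A_j$. So $m\one_{A_j}\preceq n$, contrary to the choice of $m$. Thus $\tdim(G,X)=\infty$, and Theorem~\ref{thm:main}(a) excludes an embedding.
\end{proof}

\section{The main auxiliary theorem}\label{sec:aux}

\subsection{Overview of the proof}
Moving $W_i$ to $g_iW_i$ one letter at a time transports a unit along a path in the tree. The total transport across an edge is an integer that depends, discontinuously, on the cube coordinates $y$. We have to remove this dependence.

Each edge splits the coordinates into two groups, which we regard as two players. One tries to make the transport large, and the other tries to make it small. We give this contest an integer value, using a cohomological notion of what a group of coordinates can force. Constraints forced by disjoint groups can be met simultaneously. We apply this to all the branches at a vertex, and use the coordinates at the vertex itself to force a point of high order, as in Lebesgue's covering theorem.

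\subsection{Forcing}
Cohomology is singular, with coefficients in $\Z/2$. Let $J$ be a finite set, let $P=[-1,1]^J$, and let $\pi:\R^J\to P$ truncate each coordinate. For $I\subseteq J$ put
\[
E_I=\{y\in\R^J:\ |y_l|>1\text{ for some }l\in I\}.
\]
The group $H^*(\R^J,E_I)$ has a single nonzero element $u_I$, of degree $|I|$. For disjoint $I$ and $I'$ we have $u_I\smile u_{I'}=u_{I\cup I'}$.

\begin{definition}
Let $C\subseteq P$ be closed and put $O=\pi^{-1}(P\setminus C)$. We say that $I$ \textbf{forces} $C$ if $u_I$ restricts to zero in $H^*(O,O\cap E_I)$.
\end{definition}

By excision and the exact sequence of a triple, this holds exactly when $u_I$ comes from $H^*(\R^J,O\cup E_I)$. By the K\"unneth formula, the notion is unchanged if we add coordinates on which $C$ does not depend, whether or not we add them to $I$. It therefore makes sense for infinite $J$, provided that $C$ depends on finitely many coordinates. All subsets of $P$ below are of this kind.

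\begin{lemma}\label{lem:force}
Let $C,C'\subseteq P$ be closed.
\begin{enumerate}
\item[(a)] Every $I$ forces $P$, and no $I$ forces the empty set.
\item[(b)] If $I$ forces $C$, $I'$ forces $C'$ and $I\cap I'=\emptyset$, then $I\cup I'$ forces $C\cap C'$.
\item[(c)] If $C\cup C'=P$, then $I$ forces $C$ or $J\setminus I$ forces $C'$.
\item[(d)] Suppose that $P\setminus C$ is a disjoint union of open sets, none of which meets both of the faces $y_l=1$ and $y_l=-1$. Then $\{l\}$ forces $C$.
\end{enumerate}
\end{lemma}

Part (c) is a version of the Hex theorem; compare \cite{Ga}.

\begin{proof}
We may take $J$ finite. Let $O$ and $O'$ be the open sets associated with $C$ and $C'$. Part (a) is immediate. For (b), lift $u_I$ to $H^*(\R^J,O\cup E_I)$ and $u_{I'}$ to $H^*(\R^J,O'\cup E_{I'})$. The cup product of the lifts is a lift of $u_{I\cup I'}$ to $H^*(\R^J,O\cup O'\cup E_{I\cup I'})$.

For (c), put $I'=J\setminus I$ and suppose that neither alternative holds. Then the cross product of the restrictions of $u_I$ and $u_{I'}$ is a nonzero class on the pair
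\[
(O,O\cap E_I)\times(O',O'\cap E_{I'}).
\]
For $t\in[0,1]$ define $h_t:O\times O'\to\R^J$ by
\[
h_t(y,y')_l=\begin{cases}y_l-t\,\pi(y')_l&\text{if }l\in I,\\ y'_l-t\,\pi(y)_l&\text{if }l\in I'.\end{cases}
\]
We have $h_t(y,y')\ne0$ whenever $y\in E_I$ or $y'\in E_{I'}$. So $h_t$ is a homotopy of maps of pairs into $(\R^J,\R^J\setminus\{0\})$. The map $h_0$ pulls the generator back to the cross product above. On the other hand, $h_1(y,y')=0$ would give $\pi(y)=\pi(y')$, and this point would lie in neither $C$ nor $C'$. So $h_1$ omits $0$ and induces the zero map, a contradiction.

For (d), the set $O$ is a disjoint union of open sets, each of which meets at most one of the two half-spaces that make up $E_{\{l\}}$. On each of them the restriction of $u_{\{l\}}$ factors through the cohomology of $\R^J$ relative to a half-space, which vanishes.
\end{proof}

\subsection{From a cover to a flow}
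\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Let $P=([-1,1]^m)^G$, so that $J=G\times[m]$. We say that a set $B\subseteq G$ forces $C$ if $B\times[m]$ does. Call a subset of $Y$ \emph{elementary} if it is a finite union of sets $V\times O$, where $V\subseteq Z$ is clopen and $O\subseteq P$ is open and depends on finitely many coordinates. Elementary sets form a base, and their translates are elementary.

\emph{Step 1: transport on $Y$.} Write $g_i=s_{i,\ell_i}\cdots s_{i,1}$ with $s_{i,j}\in S\cup S^{-1}$. Put $g_{i,0}=e$ and $g_{i,j}=s_{i,j}g_{i,j-1}$. Choose elementary sets $W_{i,j}$ for $0\le j\le\ell_i$ such that the sets $W_{i,0}$ cover $Y$ and
\[
\overline{W_{i,j-1}}\subseteq W_{i,j}\quad(1\le j\le\ell_i),\qquad\overline{W_{i,\ell_i}}\subseteq W_i .
\]
For $s\in S$ define
\begin{align*}
\psi^+_s&=\sum_{s_{i,j}=s}\one_{g_{i,j-1}\overline{W_{i,j}}}-\sum_{s_{i,j}=s^{-1}}\one_{g_{i,j}W_{i,j}},\\
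\psi^-_s&=\sum_{s_{i,j}=s}\one_{g_{i,j-1}W_{i,j}}-\sum_{s_{i,j}=s^{-1}}\one_{g_{i,j}\overline{W_{i,j}}}.
\end{align*}
These are bounded integer-valued functions, and they vanish for all but finitely many $s$. The function $\psi_s^+$ is upper semicontinuous, $\psi^-_s$ is lower semicontinuous, and $\psi_s^-\le\psi_s^+$.

Whatever the sign of $s_{i,j}$, the pair $(i,j)$ contributes
\[
\one_{g_{i,j}\overline{W_{i,j}}}-\one_{g_{i,j-1}W_{i,j}}
\]
to $\sum_s(\psi^+_s\circ s^{-1}-\psi_s^-)$. By the inclusions above, $\one_{W_{i,0}}$ plus the sum of these contributions over $j$ is at most $\one_{g_iW_i}$. So hypothesis (i) gives, for all $x\in Y$,
\begin{equation}\label{eq:transport}
\sum_i\one_{W_{i,0}}(x)+\sum_{s\in S}\big(\psi_s^+(s^{-1}x)-\psi_s^-(x)\big)\le n+1 .
\end{equation}

\emph{Step 2: the value of an edge.} For $z\in Z$ and $s\in S$, let $\psi_s(z)$ be the largest integer $c$ such that $G\setminus B_s$ forces $\{y:\psi_s^+(z,y)\ge c\}$. It exists by Lemma~\ref{lem:force}(a), and it is $0$ when $\psi_s^+$ vanishes. The slices of an elementary set and of its closure are locally constant in $z$. Hence $\psi=(\psi_s)$ is a flow on $Z$.

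Fix $z\in Z$. The closed sets $\{y:\psi_s^+(z,y)\ge\psi_s(z)+1\}$ and
\[
C_s=\{y:\ \psi_s^-(z,y)\le\psi_s(z)\}
\]
cover $P$, and $G\setminus B_s$ does not force the first. By Lemma~\ref{lem:force}(c), the branch $B_s$ forces $C_s$. Next apply the definition of $\psi_s$ at the point $s^{-1}z$. Since $(s^{-1}y)_h=y_{hs^{-1}}$, equation \eqref{eq:branch} shows that the branch $B_{s^{-1}}$ forces
\[
C_{s^{-1}}=\{y:\ \psi^+_s(s^{-1}(z,y))\ge\psi_s(s^{-1}z)\}.
\]

\emph{Step 3: the coordinates at $e$.} Let $V_i=\{y:(z,y)\in W_{i,0}\}$. We claim that $\{e\}$ forces a closed set $C_e$ each of whose points lies in at least $m\one_A(z)+1$ of the sets $V_i$. If $z\notin A$, take $C_e=P$.

Let $z\in A$. Choose continuous functions $\rho_i\ge0$, depending on finitely many coordinates, with $\{\rho_i>0\}=V_i$. For nonempty $\sigma\subseteq[q]$ let $O_\sigma$ be the open set where $\min_{i\in\sigma}\rho_i$ is positive and exceeds every $\rho_i$ with $i\notin\sigma$. The sets $O_\sigma$ with $|\sigma|=l$ are pairwise disjoint, and each lies in some $V_i$. By hypothesis (ii) and Lemma~\ref{lem:force}(d), for $l\in[m]$ the single coordinate $(e,l)$ forces the complement of their union. By Lemma~\ref{lem:force}(b), the vertex $e$ forces
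\[
C_e=P\setminus\bigcup_{1\le|\sigma|\le m}O_\sigma .
\]
Each $y\in P$ lies in $O_\sigma$ for $\sigma=\{i:y\in V_i\}$. This proves the claim.

\emph{Step 4: conclusion.} The vertex $e$ and the branches are pairwise disjoint. By Lemma~\ref{lem:force}(a) and (b), some $y$ lies in $C_e$, and also in $C_s$ and $C_{s^{-1}}$ for each of the finitely many $s$ that occur in Step 1. At $x=(z,y)$, inequality \eqref{eq:transport} gives
\[
m\one_A(z)+1+\sum_{s\in S}\big(\psi_s(s^{-1}z)-\psi_s(z)\big)\le n+1 .
\]
As $z$ was arbitrary, $m\one_A+\partial\psi\le n$.
\end{proof}

\section{Zero-dimensional systems with few flows}\label{sec:base}

We obtain the system of Theorem~\ref{thm:base} as an inverse limit of spaces of tilings of trees of growing degree.

\subsection{Tile systems}
A \textbf{tile system} over a nonempty finite set $S$ consists of a finite set $T$ of tiles, a strictly positive probability vector $p$ on $T$, and two functions $c_s^-,c_s^+$ on $T$ for each $s\in S$. We require that $c_s^-$ and $c_s^+$ have the same distribution $p_s$ under $p$. Their common range $\mathcal C_s$ is the set of \textbf{colours} of $s$-edges. The group $F_S$ acts by the shift on the space of tilings
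\[
Z_T=\{z\in T^{F_S}:\ c_s^+(z_h)=c_s^-(z_{sh})\text{ for all }h\in F_S,\ s\in S\}.
\]
Because the ranges agree, every tiling of a subtree extends to the whole tree. Give a tiling of a finite subtree the product of the weights $p$ of its tiles, divided by the product of the weights $p_s$ of the colours of its edges. This defines an invariant Markov probability measure $\mu_T$ of full support. We identify functions on $T$ with functions of $z_e$.

One can take as new tiles the patterns that occur on a ball of positive radius, weighted by $\mu_T$, and as new colours the patterns on the intersection of two adjacent balls. The result is a tile system with an isomorphic action. After such a \textbf{recoding}, any finitely many given clopen sets are sets of tiles.

For functions $\gamma_s:\mathcal C_s\to\Z$ put
\[
\partial\gamma(\tau)=\sum_{s\in S}\big(\gamma_s(c_s^-(\tau))-\gamma_s(c_s^+(\tau))\big),\qquad\tau\in T .
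\]
This is $\partial\psi$ for the flow $\psi_s(z)=\gamma_s(c_s^+(z_e))$, and its $p$-average is zero. The next lemma shows that no other flows are needed. Its proof is the strategy-combining argument of \cite{Ma}.

\begin{lemma}\label{lem:game}
Let $a:T\to\Z$ and $b\in\Z$. If $a\preceq b$ on $Z_T$, then $a+\partial\gamma\le b$ on $T$ for some $\gamma=(\gamma_s)$.
\end{lemma}

\begin{proof}
Let $a+\partial\psi\le b$. For $s\in S$ and $c\in\mathcal C_s$ consider the following game, whose outcome is a tiling $z$. In round $r=0,1,2,\dots$ the first player tiles the vertices of $F_S\setminus B_s$ at distance $r$ from $e$. Then the second player tiles the vertices of $B_s$ at distance $r$ from $s$. Both must respect the colours already present, and the edge from $e$ to $s$ has colour $c$ from the outset. The number $\psi_s(z)$ is determined after a bounded number of rounds. Backward induction therefore gives an integer $\gamma_s(c)$ such that the first player can ensure $\psi_s(z)\ge\gamma_s(c)$ and the second can ensure $\psi_s(z)\le\gamma_s(c)$.

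Given $\tau\in T$, we build a tiling $z$ with $z_e=\tau$. Tile $B_s$ by the second player's strategy in the game $(s,c_s^+(\tau))$. Tile $B_{s^{-1}}$ by the first player's strategy in the game $(s,c_s^-(\tau))$, played on $s^{-1}z$. In each case the rest of the tree supplies the opponent's moves. In round $r$ such a strategy tiles vertices at distance $r+1$ from $e$, and the opponent's moves that it must know are at distance at most $r$ from $e$. So all these strategies can be run together, one sphere at a time. The resulting tiling satisfies
\[
\psi_s(s^{-1}z)\ge\gamma_s(c_s^-(\tau)),\qquad\psi_s(z)\le\gamma_s(c_s^+(\tau))
\]
for all $s$. Hence $a(\tau)+\partial\gamma(\tau)\le a(\tau)+\partial\psi(z)\le b$.
\end{proof}

\subsection{Three extensions}
We consider pairs $(T,A)$, where $T$ is a tile system and $A\subseteq T$ is nonempty. Call the pair \textbf{$(n,\lambda)$-rigid} if, for all integers $m$ and $b$ with $0\le b\le n$,
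\[
m\one_A\preceq b\quad\Longrightarrow\quad m\le\lambda b .
\]
This property is unaffected by recoding. Integration against $\mu_T$ shows that it holds whenever $\lambda\ge1/p(A)$. In verifying it we may assume that $m\ge0$.

Let $j\in\N$. A \textbf{$j$-extension} of $(T,A)$ is a pair $(T',A')$ over a set $S'\supseteq S$, together with a map $T'\to T$, such that:
\begin{itemize}
\item the map sends $A'$ into $A$ and induces an $F_S$-equivariant map $Z_{T'}\to Z_T$;
\item for all $n\le j$ and $\lambda\ge2$, if $(T,A)$ is $(n,\lambda)$-rigid then so is $(T',A')$.
\end{itemize}

The first extension makes $A$ small. Each of its points may send mass along many new edges, but only a non-integral flow could use them all without overloading the receivers.

\begin{lemma}\label{lem:thin}
There is a $j$-extension such that $\mu(A')\le 1/(j+2)$ for every invariant probability measure $\mu$ on $Z_{T'}$.
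\end{lemma}

\begin{proof}
Put $\ell=j+1$ and $k=\ell^2$. Add generators $t_1,\dots,t_k$ with colours $0$ and $1$. The new tiles are the pairs $(\tau,I)$, where $\tau\in T$ and $I$ is either the symbol $*$ or an $\ell$-element subset of $[k]$. The old colours are those of $\tau$. The new ones are
\[
(c^-_{t_i},c^+_{t_i})=\begin{cases}(0,1)&\text{if }I=*,\\ (1,0)&\text{if }I\ne*\text{ and }i\in I,\\ (0,0)&\text{otherwise.}\end{cases}
\]
Make $\tau$ and $I$ independent, give $*$ the weight $\ell/(k+\ell)$, and give all the subsets equal weight. This is a tile system. Put $A'=A\times\{*\}$. Counting the edges of colour $1$ shows that $k\mu(I=*)=\ell\mu(I\ne*)$ for every invariant $\mu$. So $\mu(A')\le\ell/(k+\ell)=1/(j+2)$.

Suppose that $(T,A)$ is $(n,\lambda)$-rigid with $n\le j$ and $\lambda\ge2$, and that $m\one_{A'}\preceq b$ with $0\le b\le n$. Take $\gamma$ from Lemma~\ref{lem:game}, and let $\gamma^0$ be its part indexed by $S$. Put $\delta_i=\gamma_{t_i}(1)-\gamma_{t_i}(0)$. Let $\sigma$ be the sum of all the $\delta_i$, and let $\beta$ be the sum of the $\ell$ largest. For every $\tau\in T$, the tile $(\tau,*)$ and the tile $(\tau,I)$ with the best $I$ give
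\begin{equation}\label{eq:two}
m\one_A(\tau)-\sigma+\partial\gamma^0(\tau)\le b,\qquad\beta+\partial\gamma^0(\tau)\le b .
\end{equation}
Averaging the second inequality gives $\beta\le b<\ell$. The $\delta_i$ are integers, so the $\ell$-th largest of them is at most $0$. Therefore $\sigma\le\beta$.

If $\beta\le0$, the first inequality gives $m\one_A\preceq b$, so $m\le\lambda b$. If $\beta>0$, use the first inequality of \eqref{eq:two} on $A$ and the second off $A$. This gives $(m-\sigma-\beta)\one_A\preceq b-\beta$. Hence
\[
m\le\lambda(b-\beta)+\sigma+\beta\le\lambda(b-\beta)+2\beta\le\lambda b .\qedhere
\]
\end{proof}

The second extension makes every orbit visit a given set.

\begin{lemma}\label{lem:visit}
For every nonempty $U\subseteq T$ there is a $j$-extension such that every orbit in $Z_{T'}$ meets the preimage of $U$.
\end{lemma}

\begin{proof}
Choose $N$ with $(N-1)p(U)>j+1$. Add one generator $t$ with colours in $\Z/N$. The new tiles are the pairs $(\tau,i)$ with $i\in\Z/N$, where $i=0$ is allowed only for $\tau\in U$. Put $c_t^-=i$ and $c_t^+=i+1$. For $\tau\in U$ give $(\tau,0)$ the weight $p(\tau)/(Np(U))$. For every $\tau$, divide what remains of $p(\tau)$ equally among the nonzero $i$. Then $i$ is uniformly distributed, so this is a tile system. Along any $t$-orbit the value $i=0$ occurs, and with it a tile over $U$. Let $A'$ be the preimage of $A$.

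Suppose that $m\one_{A'}\preceq b$ with $m\ge0$ and $b\le j$. We show that $m\one_A\preceq b$. Take $\gamma$ and $\gamma^0$ as before, and put $\nu_i=\gamma_t(i)-\gamma_t(i+1)$. Then $\sum_i\nu_i=0$, and
\[
m\one_A(\tau)+\nu_i+\partial\gamma^0(\tau)\le b
\]
for every tile $(\tau,i)$. Let $i^*$ maximize $\nu_i$ among the nonzero $i$. If $\nu_{i^*}\ge0$, we are done. Otherwise $\nu_0\ge N-1$ and $\nu_{i^*}\ge-\nu_0/(N-1)$. Use $i=0$ on $U$ and $i=i^*$ off $U$, and average over $\tau$. This gives
\[
b\ge\nu_0\Big(p(U)-\frac1{N-1}\Big)\ge(N-1)p(U)-1>j,
\]
a contradiction.
\end{proof}

The third extension removes the fixed points of a given element. As in \cite{BCG}, we label the tree by an auxiliary graph that has no large sparse sets. We use the following consequence of the bounded differences inequality \cite{Mc}. Given a finite set $\Gamma$ and $\epsilon,\delta>0$, for all large $L$ any two subsets of $\Gamma^L$ of density at least $\delta$ contain points at normalized Hamming distance at most $\epsilon$ from each other.

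\begin{lemma}\label{lem:free}
For every $g\in F_S\setminus\{e\}$ there is a $j$-extension such that $g$ has no fixed point in $Z_{T'}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite quotient of $F_S$ in which $g$ is nontrivial. Let $|g|$ be the length of $g$, and fix $0<\epsilon<1/|g|$. Put $M=\sum_s|\mathcal C_s|$ and $\delta=1/(2M)$, and take $L$ as above. The group $F_S$ acts on $\Omega=\Gamma^L$ by left multiplication in each coordinate. It preserves the normalized Hamming metric $d_H$, and $d_H(gu,u)=1$ for all $u$. Write $u\to_sv$ if $d_H(su,v)\le\epsilon$.

Keep $S'=S$. A new tile consists of $\tau\in T$, a point $u\in\Omega$, and points $u_s^-\to_su\to_su_s^+$ for each $s\in S$. Its colours are
\[
c_s^-=(c_s^-(\tau),u_s^-,u),\qquad c_s^+=(c_s^+(\tau),u,u_s^+).
\]
Divide $p(\tau)$ equally among the tiles over $\tau$. All balls of radius $\epsilon$ have the same size, so this is a tile system. Let $A'$ be the preimage of $A$. In any tiling, the points $u_h$ at the vertices $h$ satisfy $u_h\to_su_{sh}$. Hence $d_H(gu_e,u_g)\le|g|\epsilon<1$, and so $u_g\ne u_e$. Thus $g$ has no fixed point.

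Suppose that $m\one_{A'}\preceq b$, and take $\gamma$ from Lemma~\ref{lem:game}. We show that $m\one_A\preceq b$. For $s\in S$, $c\in\mathcal C_s$ and $u\in\Omega$ put
\[
\alpha_{s,c}(u)=\max_{v\to_su}\gamma_s(c,v,u),\qquad\beta_{s,c}(u)=\min_{u\to_sv}\gamma_s(c,u,v).
\]
Fix $(s,c)$, and let $D$ be the set where $\alpha_{s,c}<\beta_{s,c}$. If $u\to_sv$ and $v\in D$, then
\[
\beta_{s,c}(u)\le\gamma_s(c,u,v)\le\alpha_{s,c}(v)<\beta_{s,c}(v).
\]
If $D$ is nonempty, let $D_+$ and $D_-$ be the parts of $D$ where $\beta_{s,c}$ is at least, respectively at most, a median of its values on $D$. No arrow $\to_s$ leads from $D_+$ to $D_-$. So $sD_+$ and $D_-$ are more than $\epsilon$ apart, and one of them has density less than $\delta$. Thus $D$ has density less than $1/M$.

There are $M$ pairs $(s,c)$, so some $u$ satisfies $\alpha_{s,c}(u)\ge\beta_{s,c}(u)$ for all of them. Put $\gamma'_s(c)=\alpha_{s,c}(u)$. Given $\tau\in T$, choose $u_s^-$ attaining the maximum for the colour $c_s^-(\tau)$, and $u_s^+$ attaining the minimum for the colour $c_s^+(\tau)$. For the resulting tile $\tau'$ we have $\partial\gamma'(\tau)\le\partial\gamma(\tau')$. Hence $m\one_A+\partial\gamma'\le b$.
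\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $T_1=A_1$ consist of one tile, over one generator. Obtain $(T_{j+1},A_{j+1})$ from $(T_j,A_j)$ by applying Lemmas~\ref{lem:thin}, \ref{lem:visit} and~\ref{lem:free} in turn with parameter $j$, recoding when necessary. Write $S_j$ for the set of generators of $T_j$, and $Z_j=Z_{T_j}$.

There are countably many clopen subsets of the spaces $Z_j$, and countably many elements of the groups $F_{S_j}$. So we can arrange two things. First, Lemma~\ref{lem:visit} is eventually applied to the preimage of each of these clopen sets, unless that preimage has become empty. Second, Lemma~\ref{lem:free} is eventually applied to each nontrivial group element.

Let $S=\bigcup_jS_j$, an infinite set. The group $F_S$ acts on the nonempty zero-dimensional compact metrizable space $Z=\varprojlim Z_j$. By our choices the action is free and minimal. For each $j$, consider the images in $Z_j$ of the measures $\mu_{T_i}$, $i\ge j$. Along a diagonal subsequence they converge to a compatible sequence of invariant measures, which defines an invariant probability measure on $Z$. We keep the notation $A_j$ for the preimages of these sets in $Z$. They decrease, and Lemma~\ref{lem:thin} gives (a).

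For (b), fix $n\in\N$. The pair $(T_n,A_n)$ is $(n,\lambda)$-rigid for some $\lambda\ge2$. All later extensions have parameter at least $n$, so $(T_i,A_i)$ is $(n,\lambda)$-rigid for every $i\ge n$. Choose an integer $m>\lambda n$, and suppose that $m\one_{A_j}+\partial\psi\le n$ on $Z$ for some $j$ and some flow $\psi$. The flow has finitely many nonzero components, and each is locally constant. So it comes from a flow on $Z_i$ for some $i\ge\max(j,n)$. The subset of $Z_i$ where the inequality fails is clopen and has empty preimage in $Z$. By compactness it has empty preimage in $Z_{i'}$ for some $i'\ge i$. Then $m\one_{A_{i'}}\preceq n$ on $Z_{i'}$, contradicting rigidity.
\end{proof}

\end{document}
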